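# Decay widths of large-spin mesons beyond the flat-space approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the semiclassical exponent in the decay width of a large-spin holographic meson for every position of the flavor brane, without expanding the metric about the infrared wall. We treat the near extremal $AdS_6$ and Klebanov–Maldacena (KM) models and the critical D4 model. The exponent is the minimum of a one-dimensional functional. Its unique minimizer is a bounce with exactly one negative mode, and no string-breaking solution of any topology has smaller action. The ratio of the exponent to the Schwinger value $\pi m^2/T$ rises strictly from zero to one as the quark mass grows. In the non-critical models, explicit bounds fix the exponent to within $1.65$ at all masses. We also obtain its light- and heavy-quark limits, a strict ordering of the three backgrounds, and the first correction in the inverse spin.

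## 1 Introduction

Gauge/gravity duality turns some questions about confining gauge theories into questions about classical strings. In the D4 model [1,2] and its non-critical relatives [3–5], a meson of large spin is a long rotating string. Most of it lies on the infrared wall, and it decays by breaking on a flavor brane.

In the flux tube model of Casher, Neuberger and Nussinov [6], breaking is a Schwinger process. For pointlike quarks of mass $m$ on a string of tension $T$, the exponent is $\pi m^2/T$ [7]. Peeters, Sonnenschein and Zamaklar [8] estimated its holographic counterpart from the probability that the string fluctuates up to the brane, and fitted the result to a Gaussian. Sadeghi and Heshmatian [9] carried this estimate over to the $AdS_6$ and KM backgrounds. Sonnenschein and Weissman [10] refined the method and obtained the exponent $2\pi C m^2/T$, with $C$ close to one. Strings that already intersect a brane were studied in [11].

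The closest earlier work is that of Peeters, Matuszewski and Zamaklar [12]. They described the decay by a Euclidean worldsheet with a free boundary on the flavor brane. They constructed it numerically in the D4 model, with a circular outer boundary, and reported the Schwinger form in a large-volume limit. A related D2-brane bounce has recently been treated numerically and in the thin-wall approximation [13].

In this paper we analyze the free boundary problem of [12] for a long string at arbitrary quark mass. We use the Nambu–Goto action, a probe flavor brane and the standard bounce formula [14]. We do not compute the prefactor.

Section 2 develops the method and applies it to $AdS_6$. Section 3 treats the KM model and its critical counterpart. Section 4 gives the correction due to rotation. In section 5 we compare the backgrounds with each other and with the earlier formulas.

## 2 Decay widths in the near extremal $AdS_6$ model

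For a string of length $L$ and a brane at distance $z_B$ from the wall, the width found in [8,9] is

$$
\Gamma_{\rm flat}\propto L\,e^{-1.3\,z_B^2/\alpha'_{\rm eff}}=L\,e^{-2.6\,\pi Tz_B^2}. \tag{1}
$$

It neglects the mass $\mu$ of the radial worldsheet mode, which requires $\mu L\ll1$. This condition fails as the spin grows, so we keep the full metric [3,5],

$$
ds^2=\frac{U^2}{R_{AdS}^2}\left(dx_\mu dx^\mu+f\,d\theta^2\right)+\frac{R_{AdS}^2}{U^2}\frac{dU^2}{f},
\qquad f=1-u^{-n},\quad u=\frac{U}{U_\Lambda}, \tag{2}
$$

with $n=5$ and $R_{AdS}^2=15\alpha'/2$. Define

$$
\ell=\frac{R_{AdS}^2}{U_\Lambda},\qquad z=\ell\int_1^u\frac{du}{u^2\sqrt f},\qquad F=u^2,\qquad T=\frac{U_\Lambda^2}{2\pi\alpha'R_{AdS}^2}.
$$

Let $x=(x_0,x_1)$ denote Euclidean time and the direction along the string. Then

$$
\frac{ds^2}{2\pi\alpha'}=T\left[F(z)\,(dx^2+dz^2)+h\right], \tag{3}
$$

where $h\ge0$ contains the other directions and is independent of $x$. For $\phi=\ln F$ we have

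$$
\phi'(z)=\frac{2u\sqrt f}{\ell},\qquad \mu^2\equiv\phi''(0)=\frac{n}{\ell^2}. \tag{4}
$$

The general arguments below use only that $\phi$ is smooth and even, that $\phi(0)=0$ and $\mu>0$, and that $\phi'$ is strictly increasing.

The flavor brane fills the gauge theory directions and lies in $z\ge z_B>0$. Its lowest point, at $z_B$, is reached from the string along a radial line. Two masses will appear:

$$
q(z)=\int_0^zF\,dz,\qquad y(z)=\int_0^z\sqrt{F^2-1}\,dz,\qquad m=Tq_B,\qquad m_*=Ty_B, \tag{5}
$$

where $q_B=q(z_B)$ and $y_B=y(z_B)$. The first, $m$, is the mass of a vertical string, which is the endpoint mass used in [10]. The second, $m_*<m$, appears in the energy $TL+2m_*$ of a long static string [15].

By a *breaking worldsheet* we mean a smooth, connected, oriented, immersed surface $\Sigma$ with the following properties.

- Its boundary is nonempty and lies on the brane.
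- Outside a compact set it is a graph of bounded slope over the exterior of a disc in the $x$ plane, with $z\to0$ at infinity.
- For almost every $\zeta\in(0,z_B)$, the level curve $z=\zeta$ has a projection to the $x$ plane of nonzero length $2\pi\rho(\zeta)$.
- Its action relative to the unbroken string is finite:

$$
S[\Sigma]=T\lim_{\Lambda\to\infty}\left[{\rm Area}\big(\Sigma\cap\{|x|<\Lambda\}\big)-\pi\Lambda^2\right]. \tag{6}
$$

Areas refer to the metric in brackets in (3). The third property is automatic for solutions in our backgrounds. These are real analytic, so its failure would force $dx_a\wedge dU\equiv0$ and hence constant $U$.

The breaking rate per unit proper length is $\mathcal A\,e^{-S_B}$, where $S_B$ is the least action of a solution in this class [14].

**The bounce.** Consider a surface of revolution with radius $r=|x|$. Let $s$ be arclength in the flat $(r,z)$ plane, with $r_s=\cos\psi$ and $z_s=-\sin\psi$. Varying $\int rF\,ds$ gives

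$$
\psi_s=-\frac{\sin\psi}{r}-\phi'\cos\psi . \tag{7}
$$

The surface meets the brane orthogonally, so $\psi=\pi/2$ at $z=z_B$. We call the radius of this boundary $R$. In the variables

$$
w=F\cos\psi,\qquad p=F\sin\psi=\sqrt{F^2-w^2},
$$

the equations become

$$
\frac{dw}{dz}=-\frac pr,\qquad \frac{dr}{dz}=-\frac wp . \tag{8}
$$

The variable $w$ runs from $0$ on the brane to $1$ at infinity. We take it as the independent variable, denote $d/dw$ by a dot, and consider

$$
G=\int_0^1(F^2-w^2)\,\dot z^2\,dw=\int_0^1\Big(1-\frac{w^2}{F^2}\Big)\dot q^2\,dw,
\qquad z(0)=z_B,\quad z(1)=0 . \tag{9}
$$

Here $z(w)$ is continuous on $[0,1]$ and locally absolutely continuous on $[0,1)$. Replacing a saddle point problem by a minimization is the idea of Espinosa's tunneling potential for scalar fields [16].

The minimum of $G$ is attained. Truncation to $0\le z\le z_B$ does not increase $G$, and $G\ge\int\dot y^2dw$. A minimizing sequence therefore has a uniformly convergent subsequence. On every interval $[0,1-\epsilon]$ the coefficient $F^2-w^2$ is bounded away from zero, so weak lower semicontinuity in $H^1$ shows that the limit is a minimizer.

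On $[0,1)$ the minimizer satisfies the regular equation

$$
\frac{d}{dw}\left(p^2\dot z\right)=FF'\dot z^2 . \tag{10}
$$

If $\dot z$ vanished at one point, $z$ would be constant. Hence $\dot z<0$. Now define $r=-p\dot z$, which is the first equation of (8). Since $p\dot p=FF'\dot z-w$, equation (10) becomes $p\dot r=-w\dot z$, which is the second.

The radius is increasing and unbounded. Otherwise the profile would reach $z=\psi=0$ at finite $s$, and uniqueness for (7) would give $z\equiv0$. Also $G=\int r^2dw$ is finite, so

$$
r^2(1-w)\le\int_w^1r^2\,dw\longrightarrow0\qquad(w\to1). \tag{11}
$$

We now use $F\,ds=p\,|dz|+w\,dr$ and integrate by parts with the help of (11):

$$
\frac{S}{2\pi T}=\int_0^{z_B}rp\,dz-\int_R^\infty r(1-w)\,dr-\frac{R^2}{2}
=\int_0^{z_B}rp\,dz-\frac12\int_0^1r^2dw .
$$

By (8), both integrals in the last expression equal $G$. Writing $\mathcal G(q_B)=\min G$, we have constructed a solution with action

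$$
\boxed{\;S_B=\pi T\,\mathcal G(q_B)=\pi T\,\min_{z(w)}\int_0^1\big(F(z)^2-w^2\big)\,\dot z^2\,dw\;} \tag{12}
$$

We show below that this is indeed the least action. Note also that $1=\int p\,dz/r<q_B/R$, so $R<m/T$.

**Uniqueness of the minimizer.** As a graph $z(r)$, the surface obeys

$$
\frac{z_{rr}}{1+z_r^2}+\frac{z_r}{r}=\phi'(z). \tag{13}
$$

Two minimizers with the same $R$ have the same initial data in (7) and coincide. Suppose instead that $R_1<R_2$. The difference $z_1-z_2$ is negative at $R_2$ and vanishes at infinity. It has no positive maximum, by (13) and the monotonicity of $\phi'$. Hence $r_1(z)\le r_2(z)$.

For $D=w_2-w_1$, equation (8) gives

$$
D'=p_1\Big(\frac1{r_1}-\frac1{r_2}\Big)+KD,\qquad
K=\frac{w_1+w_2}{(p_1+p_2)\,r_2}\le-\big(\ln r_1r_2\big)' .
$$

Put $N=\exp\int_z^{z_B}K\,dz$, so that $N\le r_2^2/(R_1R_2)$. The function $ND$ is nondecreasing, strictly so near $z_B$, and vanishes at $z_B$. It therefore stays below a negative constant as $z\to0$. But (11) gives

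$$
-ND\le \frac{r_2^2(1-w_2)}{R_1R_2}\longrightarrow0,
$$

a contradiction.

**Dependence on the mass.** Since $F$ increases with $q$, equation (9) gives $G[\lambda q]<\lambda^2G[q]$ for $0<\lambda<1$. Therefore

$$
S_B/m^2\ \text{ is strictly increasing in } m. \tag{14}
$$

Next, add $\epsilon\,v(w)$ to the minimizer $q(w)$, where $v$ is smooth, supported in $[0,\frac12]$, and $v(0)=1$. Since $\dot q(0)=-R$,

$$
\mathcal G(q_B+\epsilon)\le\mathcal G(q_B)+2R\epsilon+O(\epsilon^2)
$$

for both signs of $\epsilon$, locally uniformly in $q_B$. Together with monotonicity, this makes $\mathcal G$ locally Lipschitz, with $\mathcal G'=2R$ almost everywhere. Thus

$$
S_B(m)=2\pi\int_0^mR(m')\,dm' . \tag{15}
$$

**Other worldsheets.** We now remove the assumption of rotational symmetry. The use of dilations and an isoperimetric comparison follows the strategy of Coleman, Glaser and Martin for scalar fields [17]. Let $\Sigma_\lambda$ be the image of a breaking worldsheet under $x\to\lambda x$.

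Fix $\delta>0$. Take an absolutely continuous, nonincreasing function $w(z)$ that equals $1$ for $z\le\delta$ and $0$ for $z\ge z_B$, and set $p=\sqrt{F^2-w^2}$. Dropping $h$ and applying the Cauchy–Schwarz inequality gives

$$
dA\ge w\,dx_0\wedge dx_1+p\,\Big(\sum_a|dx_a\wedge dz|^2\Big)^{1/2}.
$$

Let $a(\zeta)$ be the signed area enclosed by the projected level curve. For large $\Lambda$, Stokes' theorem shows that the integral of $dx_0\wedge dx_1$ over $\{z<\zeta,\ |x|<\Lambda\}$ is $\pi\Lambda^2-a(\zeta)$. The first term therefore integrates to $\pi\Lambda^2-\int a\,|w'|\,dz$. By the coarea formula, the second contributes at least $2\pi\int_\delta^{z_B}\rho p\,dz$. The planar isoperimetric inequality gives $|a|\le\pi\rho^2$ for any union of closed curves. Hence

$$
S[\Sigma_\lambda]\ge2\pi T\int_\delta^{z_B}\Big(\lambda\rho\,p-\tfrac12\lambda^2\rho^2|w'|\Big)dz . \tag{16}
$$

For $\epsilon>0$, we choose $w$ and $\lambda$ so that

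$$
-w'=\frac{p}{\lambda(\rho+\epsilon)},\qquad w(z_B)=0,\qquad w(\delta)=1 .
$$

To see that this is possible, replace $w$ by $\min(w,1)$ inside $p$ and integrate downward from $z_B$. The right side is bounded and nonincreasing in $w$, so the solution is unique and depends continuously on $\lambda$. The value $w(\delta)$ tends to infinity as $\lambda\to0$ and to zero as $\lambda\to\infty$.

With this choice, (16) gives

$$
\frac{S[\Sigma_\lambda]}{\pi T}\ge\lambda\int_\delta^{z_B}\rho p\,dz
\ge\int_\delta^{z_B}\frac{p^2}{|w'|}\,dz-\lambda\epsilon\,q_B .
$$

The last integral is the functional (9), evaluated on a path from $q_B$ to $q(\delta)$. Shifting the path down by $q(\delta)$ lowers $G$, so the integral is at least $\mathcal G\big(q_B-q(\delta)\big)$. Also, by dominated convergence,

$$
\lambda\epsilon=\int_\delta^{z_B}\frac{\epsilon\,p}{\rho+\epsilon}\,dz\longrightarrow0\qquad(\epsilon\to0).
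$$

Sending $\epsilon\to0$ and then $\delta\to0$, we find that every breaking worldsheet satisfies

$$
\sup_{\lambda>0}S[\Sigma_\lambda]\ge\pi T\,\mathcal G(q_B). \tag{17}
$$

For a solution, the supremum is attained at $\lambda=1$. To see this, put $\nu=\lambda^2$. The induced metric on $\Sigma_\lambda$ is $\nu g_1+g_2$, where $g_1$ and $g_2$ are positive semidefinite $2\times2$ matrices. By Minkowski's determinant inequality, $\sqrt{\det(\nu g_1+g_2)}$ is concave in $\nu$. If the cutoff is dilated with the surface, the subtraction in (6) is linear in $\nu$, so the cutoff action is concave.

On a solution, the derivative of this action at $\nu=1$ is a boundary term. The brane does not contribute, because the dilation is tangent to it. The circle $|x|=\Lambda$ contributes $O\big(\Lambda^2\oint e\,d\varphi\big)$, where $e\ge0$ is the excess area density of the graph. Since $e$ is integrable, this vanishes along a sequence $\Lambda\to\infty$. Concavity then gives $S[\Sigma_\lambda]\le S[\Sigma]$.

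By (17), **no string-breaking solution has action below (12)**, whatever its topology or its motion in the other directions.

The same inequality counts the negative modes. On the bounce, $S[\Sigma_\lambda]$ is strictly concave in $\nu$, so there is at least one. Now combine the dilation with any compactly supported variation of amplitude $\epsilon$. Expanding (17) to second order gives

$$
S_{\epsilon\epsilon}-S_{\epsilon\nu}^2/S_{\nu\nu}\ge0 .
$$

The Hessian is thus nonnegative on the hyperplane $S_{\epsilon\nu}=0$, and there is exactly one negative mode.

**Bounds and heavy quarks.** Write (9) as

$$
G=\int_0^1\dot y^2\Big(1+\frac{1-w^2}{F^2-1}\Big)dw .
$$

The Cauchy–Schwarz inequality gives $G>y_B^2$. The trial function $q=q_B(1-w)$ gives $G<q_B^2$. The trial function $y=y_B(1-w)$ gives

$$
G=y_B^2+\int_0^{y_B}\frac{y\,(2-y/y_B)}{F^2-1}\,dy .
$$

For every quark mass, therefore,

$$
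\boxed{\;\frac{\pi m_*^2}{T}<S_B<\min\Big\{\frac{\pi m^2}{T},\ \frac{\pi m_*^2}{T}+\Delta\Big\}\;},
\qquad \Delta=2\pi T\int_0^\infty\frac{y\,dy}{F^2-1}. \tag{18}
$$

In all three backgrounds $y$ is unbounded and $\Delta$ is finite.

The constant $\Delta$ is optimal. In the variable $t=y_B(1-w)$, the minimizer satisfies

$$
G-y_B^2=y_B\int_0^{y_B}(y_t-1)^2dt+\int_0^{y_B}\frac{t\,(2-t/y_B)\,y_t^2}{F^2-1}\,dt .
$$

The left side is bounded by (18). As $y_B\to\infty$, we therefore have $y_t-1\to0$ in $L^2$ and $y\to t$ locally uniformly. Fatou's lemma, applied along almost everywhere convergent subsequences, shows that the lower limit of the second integral is at least $\Delta/\pi T$. Hence

$$
S_B=\frac{\pi m_*^2}{T}+\Delta+o(1)\qquad(m\to\infty). \tag{19}
$$

For $AdS_6$ we have $\pi T\ell^2=15/4$ and

$$
\frac{dy}{du}=\ell\sqrt{\frac{1-u^{-4}}{1-u^{-5}}},
$$

which lies between $\ell\sqrt{4/5}$ and $\ell$. We also have

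$$
2\int_1^\infty\frac{(u-1)\,du}{u^4-1}=\frac\pi4-\frac{\ln2}{2}\equiv c_0 . \tag{20}
$$

It follows that $3c_0\le\Delta\le\frac{15}{4}c_0$, that is,

$$
1.31<\Delta_{AdS_6}<1.65 . \tag{21}
$$

**Light quarks.** Set $\mu=1$ for this calculation and let $z_B\to0$. Then $R<q_B=O(z_B)$. By (7), the quantity $g=r\sin\psi$ satisfies

$$
g(R)=R,\qquad g_r=-r\phi'(z)\cos\psi,\qquad z_r=-\frac{g}{\sqrt{r^2-g^2}} . \tag{22}
$$

We divide the surface at $r_0=\sqrt R$. For $r\le r_0$, equation (22) gives $0\le R-g\le O(z_BR)$. Inserting the two extreme values of $g$ in the last equation of (22) gives

$$
z_B-z(r_0)=R\Big[\big(1+O(z_B)\big)\ln\frac{2r_0}{R}+O(\sqrt{z_B})\Big]. \tag{23}
$$

For $r\ge r_0$ we have $\sin\psi\le\sqrt R$. The profile then solves $(ra\,z_r)_r=rb\,z$, where $a=\cos\psi$ and $b=\phi'\cos\psi/z$ are both $1+O(z_B)$ uniformly in $r$.

The decaying solution minimizes $\int_{r_0}^\infty r(az_r^2+bz^2)\,dr$ at fixed $z(r_0)$, with $a$ and $b$ held fixed. The minimum equals $g(r_0)z(r_0)$. For $a=b=1$ it would be $z(r_0)^2\,r_0K_1(r_0)/K_0(r_0)$. Since the minimum is monotone in $a$ and $b$,

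$$
z(r_0)=\big(1+O(z_B)\big)\,R\,\frac{K_0(r_0)}{r_0K_1(r_0)}
=\big(1+O(z_B)\big)\,R\Big[\ln\frac{2e^{-\gamma}}{r_0}+o(1)\Big], \tag{24}
$$

where $\gamma$ is Euler's constant.

Adding (23) and (24) first gives $z_B\sim R\ln(1/R)$, so that $z_B\ln R\to0$. Restoring $\mu$, we then obtain

$$
z_B=R\Big[\ln\frac{4e^{-\gamma}}{\mu R}+o(1)\Big]. \tag{25}
$$

This has the form of Derjaguin's formula for the meniscus on a thin fiber [18]. It also holds with $z_B$ replaced by $m/T=z_B+O(\mu^2z_B^3)$.

Let $\xi$ be the large root of $\xi e^{-\xi}=e^\gamma\mu m/4T$. Then (25) gives $R=(m/T\xi)\,[1+o(1/\xi)]$. Direct differentiation shows that

$$
\frac{d}{dm}\,\frac{m^2(\xi-\frac12)}{\xi^2}=\frac{2m}{\xi}.
$$

Equation (15) therefore yields

$$
\boxed{\;S_B=\frac{\pi m^2}{T}\,\frac{1}{\xi+\frac12+o(1)}\;},\qquad \xi\sim\ln\frac{T}{\mu m}\qquad(m\to0). \tag{26}
$$

## 3 Decay widths in the near extremal KM model

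The KM metric [4,5] has the form (2) with $n=4$, $R_{AdS}^2=6\alpha'$ and three noncompact gauge theory directions. It also has a circle of constant radius, which enters only through $h$. The general results of section 2 therefore apply.

Here the integrals are elementary. We have $\pi T\ell^2=3$ and $dz=\ell\,du/\sqrt{u^4-1}$. Hence $y=\ell(u-1)$ and $m_*=(U_B-U_\Lambda)/2\pi\alpha'$. Equations (18) and (20) give, for every brane position,

$$
3\Big(\frac{U_B}{U_\Lambda}-1\Big)^2<S_B^{KM}<3\Big(\frac{U_B}{U_\Lambda}-1\Big)^2+\frac{3\pi}{4}-\frac32\ln2 . \tag{27}
$$

The two bounds differ by less than $1.32$, and the upper one is approached as $U_B\to\infty$.

For comparison, the critical D4 background [1] has $F=u^{3/2}$ and $dz=\ell\,du/\sqrt{u^3-1}$, with $\ell^2=R_{D4}^3/U_\Lambda$. Then $\phi'=\frac{3}{2\ell}\sqrt{u-u^{-2}}$ is increasing, $\mu=3/(2\ell)$, and again $y=\ell(u-1)$. The constant in (18) and (19) is

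$$
\Delta_{D4}=2\pi T\ell^2\int_1^\infty\frac{du}{u^2+u+1}=\frac{2\pi^2}{3\sqrt3}\,T\ell^2 . \tag{28}
$$

## 4 Decay widths at finite spin

So far the unbroken worldsheet has been flat. We now include rotation to first order in the inverse spin. This is a perturbative calculation, and it uses the usual analytic continuation of a classical background to Euclidean time. That prescription is developed for string breaking in [19], where it is also noted that transverse excitations affect the rate only through higher derivatives.

The horizontal part of the meson is $X^1+iX^2=\sigma e^{i\omega t}$. In the rest frame of the point $\sigma$, its transverse displacement is

$$
Y=k\,t\,x_1+\dots,\qquad k=\frac{\omega}{1-\omega^2\sigma^2}.
$$

After continuation this becomes $Y=Ar^2\sin2\varphi$, with $A=-ik/2$. We assume $k\max(R,\mu^{-1})\ll1$.

The action is even in $Y$ and the bounce is stationary. Its change at order $k^2$ therefore comes only from

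$$
\frac T2\int F\Big(Y_s^2+\frac{Y_\varphi^2}{r^2}\Big)r\,ds\,d\varphi ,
$$

evaluated on the unperturbed surface. With $Y=A\,\eta(s)\sin2\varphi$, the field equation and the Neumann condition on the brane are

$$
(rF\eta_s)_s=\frac{4F\eta}{r},\qquad\eta_s(0)=0 .
$$

By (13) the bounce approaches the wall exponentially, so $\eta\to r^2-c/r^2$ for some constant $c$. The function $\chi=rF\eta_s/2\eta$ obeys

$$
\chi_s=\frac{2(F^2-\chi^2)}{rF},\qquad\chi(0)=0,\qquad\chi\to\frac{r^4+c}{r^4-c}. \tag{29}
$$

With $Y$ fixed at $r=\Lambda$, the on-shell action is $\pi TA^2\Lambda^4\chi$. The unbroken string has $\chi=1$, so the difference tends to $2\pi TA^2c$. Hence

$$
S(\sigma)=S_B-\frac{\pi Tc}{2}\,\frac{\omega^2}{(1-\omega^2\sigma^2)^2}+\dots \tag{30}
$$

The sign of $c$ can be found for all masses. Put $\tilde\chi=2w/(1+w^2)$. From (29) and $w_s=(F^2-w^2)/rF$,

$$
(\chi-\tilde\chi)_s+\frac{2(\chi+\tilde\chi)}{rF}\,(\chi-\tilde\chi)
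=\frac{2(F^2-1)}{rF}\,\frac{w^2(3+w^2)}{(1+w^2)^2}.
$$

Let $I>0$ be the integrating factor, normalized so that $I\sim r^4$ at infinity. The difference $\chi-\tilde\chi$ vanishes at $s=0$, and $\tilde\chi\to1$ exponentially. Therefore

$$
c=\int_0^\infty I\,\frac{F^2-1}{rF}\,\frac{w^2(3+w^2)}{(1+w^2)^2}\,ds>0 . \tag{31}
$$

At this order, rotation lowers the exponent for every quark mass.

We can evaluate $c$ for heavy quarks. Between the brane and any fixed height $z_1>0$, both $r-R$ and $\int ds/F$ are bounded by $\int_{z_1}^{z_B}dz/\sqrt{F^2-1}$, which stays finite as $m\to\infty$. The identity $1=\int p\,dz/r$ then gives $R\simeq m/T$ and $w(z_1)\to1$.

We also have

$$
(\chi-2w)_s=\frac{2(w^2-\chi^2)}{rF}.
$$

Since $\chi\ge\tilde\chi\ge w$, this implies $\chi\le2w$, and then $\chi(z_1)=2+O(1/\mu R)$. The rest of the profile flattens over a distance of order $1/\mu\ll R$. Matching $\chi=2$ to the flat solution in (29) at $r\simeq R$ gives $c\simeq R^4/3$.

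A meson with relativistic ends has $J\simeq\pi T/2\omega^2$. For heavy pairs and $J\gg S_B$, equation (30) becomes

$$
S(\sigma)\simeq S_B-\frac{S_B^2}{12J\,(1-\omega^2\sigma^2)^2}. \tag{32}
$$

This expansion does not apply near the ends, where $kR$ need not be small.

## 5 Results and discussion

The width is obtained by integrating the local rate with the time dilation factor $\sqrt{1-\omega^2\sigma^2}$, as in [10,11]. At large spin, with relativistic ends,

$$
\Gamma\simeq\frac\pi4\,L\,\mathcal A\,e^{-S_B}, \tag{33}
$$

where $S_B$ is given by (12). This replaces (1).

**Comparison with earlier formulas.** By (14), (19) and (26), the ratio $TS_B/\pi m^2$ increases strictly from $0$ to $1$. The earlier formulas give the following values for it.

| Calculation | $TS/\pi m^2$ |
|---|---|
| Flat-space fluctuations [8,9], with $m=Tz_B$ | $2.6$ |
| Refined fluctuation estimate [10] | $2C\approx2$ |
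| Pointlike quarks [7]; large-volume limit reported in [12] | $1$ |
| This paper, light quarks | $1/(\xi+\frac12+o(1))$ |
| This paper, heavy quarks | $1-2\kappa T/m+O(m^{-2})$ |

In the last row, $\kappa=\int(F-\sqrt{F^2-1})\,dz>0$, taken over the whole radial range. No Gaussian in $m$ reproduces the exponent. The Schwinger value is too large at every mass, and the excess grows like $2\pi\kappa m$.

**Comparison of the backgrounds.** Equation (4) gives $\pi T/\mu^2=R_{AdS}^2/(2n\alpha')$, which equals $3/4$ in both non-critical models. At equal tension they therefore have the same $\mu$. In the D4 model, $T/\mu^2$ is proportional to the 't Hooft coupling, so $\mu_{D4}\le\mu$ in the supergravity regime.

As functions of $\phi>0$, the values of $\phi'^2$ in the D4, $AdS_6$ and KM models are, respectively,

$$
2\mu_{D4}^2\,e^{-\phi/3}\sinh\phi\;<\;\tfrac85\mu^2e^{-\phi/4}\sinh\tfrac{5\phi}{4}\;<\;2\mu^2\sinh\phi .
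$$

The first inequality follows from $\sinh\phi<\frac45\sinh\frac{5\phi}4$. The second holds because both sides have the form $4\mu^2e^\phi(1-e^{-n\phi/2})/n$, which decreases with $n$.

Since $dF/dq=\phi'$, the functions $F(q)$ are ordered in the same way. The functional (9) increases with $F(q)$. At equal $T$ and equal $m>0$, therefore,

$$
S_B^{D4}<S_B^{AdS_6}<S_B^{KM}. \tag{34}
$$

The non-critical backgrounds give the stronger exponential suppression. This does not support the conclusion of [9] that they give larger widths. The exponent in (1) cannot distinguish the models at equal $T$ and $z_B$, since $\alpha'_{\rm eff}=1/(2\pi T)$ in each of them.

**Range of validity.** These results concern the classical worldsheet action, and (33) requires $S_B\gg1$. In the D4 model at large coupling this condition holds in both the light and the heavy regime. In the non-critical models it holds only for heavy quarks. Those backgrounds also have curvature of order the string scale, so worldsheet loops and $\alpha'$ corrections can shift $T$ and $m_*$, and could affect (34). A quantitative comparison with the measured widths of the $a$ and $f$ mesons would require these corrections and the prefactor $\mathcal A$.
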